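\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,wasysym}
\usepackage{hyperref}
\def\proclaim#1{\par\vskip0.6em\noindent{\bf #1}\ \ \begingroup\it}
\def\finproclaim{\endgroup\par\vskip0.5em}
\def\demo#1{\par\vskip0.5em\noindent{\bf #1}\ \ }
\def\bul{\par\smallskip\noindent$\bullet$\ \ }
\def\Par#1{\par\smallskip\noindent\P#1\ \ }
\def\done{\ \ \CheckedBox\par}
\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\e{\varepsilon}\def\g{\gamma}\def\La{\Lambda}\def\Om{\Omega}\def\Si{\Sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spt}{Spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title[Extravagance and normalizing sequences]{Extravagance, normalizing sequences and infinite ergodic $\Z^d$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sums over balls of an infinite measure preserving, ergodic $\Z^d$ action can converge a.e.\ after division by constants $a(n)$ when $d\ge2$, although never when $d=1$. We determine the regularly varying $a(n)$ which occur, for Euclidean balls in every dimension and for every norm in the plane. They are the sequences $a(n)\sim n^kL(n)$ with $k\in\{1,\dots,d-1\}$ and $L$ slowly varying and non-decreasing. For every norm, and with no regularity assumed, $a(n)\le n^{d-1+o(1)}$.

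These restrictions come from a study of the ``extravagance'' of return time sets.

We also construct infinite $\Z^2$ actions whose normalized sums over squares converge and all of whose non-trivial elements are conservative and ergodic.
\end{abstract}
\maketitle
\tableofcontents

\section*{\S1 Introduction}

\subsection*{Symmetric sums}
Fix a norm $\|\cdot\|$ on $\R^d$. Closed and open balls are denoted by $B(y,r)$ and $U(y,r)$, and $B(r):=B(0,r)$.

An {\it action} $(X,m,T)$ is an ergodic, measure preserving action of $\Z^d$ on a standard, $\sigma$-finite measure space. It is {\it infinite} if $m(X)=\infty$. Its {\it symmetric sums} are
$$\Si_r(f):=\sum_{v\in\Z^d\cap B(r)}f\circ T_v.$$
A positive sequence $a(n)\to\infty$ is {\it normalizing} for the action if
\begin{equation}\tag{$\clubsuit$}\label{conv}
\frac{\Si_n(f)}{a(n)}\xrightarrow[n\to\infty]{}\int_Xf\,dm\ \ \text{a.e.}\ \ \forall\ f\in L^1(m).
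\end{equation}
Such a sequence is asymptotic to a non-decreasing one, and we take it non-decreasing. More generally, the action has {\it bounded symmetric sums} if there are $a(n)\uparrow\infty$ and $M\ge1$ so that for every $0\le f\in L^1(m)$,
\begin{equation}\tag{$\diamondsuit$}\label{bdd}
\frac1M\int_Xf\,dm\le\varliminf_{n\to\infty}\frac{\Si_n(f)}{a(n)}\le\varlimsup_{n\to\infty}\frac{\Si_n(f)}{a(n)}\le M\int_Xf\,dm\ \ \text{a.e.}
\end{equation}

Aaronson, Kosloff and Weiss showed in \cite{AKW} that an infinite $\Z$ action can satisfy \eqref{bdd}, but never \eqref{conv}. See \cite{Ko} for a quantitative version and \cite[\S2.4]{A} for one-sided sums.

On the other hand, \cite[\S5]{AKW} contains infinite $\Z^2$ actions which satisfy \eqref{conv} over squares, with $a(n)$ proportional to $n$ and with a dissipative generator, and it discusses the role of the recurrence of the generators. This leaves two problems, which are the subject of this paper:
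\bul which sequences are normalizing for some infinite $\Z^d$ action?
\bul can \eqref{conv} hold for an infinite $\Z^2$ action with conservative generators?

\subsection*{Extravagance}
Aaronson and Nakada \cite{AN} call $\varlimsup_n x_{n+1}/(x_1+\dots+x_n)$ the extravagance of the positive sequence $(x_n)$. They prove that for a continued fraction mixing process it is a.s.\ $0$ in the integrable case and a.s.\ $\infty$ otherwise.

We define the {\it extravagance} of a non-empty set $\La\subset\Z^d$ by
$$\mathfrak e(\La):=\frac{2D}{1-D}\in[0,\infty]\ \ \text{where}\ \ D=D(\La):=\varlimsup_{\|z\|\to\infty}\frac{\dist(z,\La)}{\|z\|}.$$
It compares the diameter of an empty ball with its distance from the origin. If $\La\subset\Z$ is unbounded in both directions, $\mathfrak e(\La)$ is the larger of the extravagances of its forward and backward sequences of gaps.

We apply this to the {\it return time sets}
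$$\La_E(x):=\{v\in\Z^d:\ T_vx\in E\},$$
and show (Theorem 2.2) that the dichotomy of \cite{AN} holds in every dimension with \eqref{bdd} in place of mixing: for suitable $E$, the extravagance of $\La_E(x)$ is a.e.\ $0$ if $m(X)<\infty$ and a.e.\ $\infty$ otherwise.

The mechanism is taken from \cite{AN}. A gap of size $\varrho$ looks large from about $a(\varrho)$ return times, and infinite measure produces too many gaps for a typical point to avoid them. In \cite{AN} the count is made with a Borel--Cantelli lemma. Here it is made with a covering argument (Lemma 2.3), which also applies to gaps inside lower dimensional sets.

\subsection*{Normalizing sequences}
Suppose that the norm is Euclidean, or that $d=2$. By Theorem 5.1,
\bul a regularly varying sequence is normalizing for some infinite action if and only if
$$a(n)\sim n^kL(n)\ \text{ with $k\in\{1,\dots,d-1\}$ and $L$ slowly varying, non-decreasing.}$$
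Thus for squares in $\Z^2$, the sequence $n\log n$ occurs, whereas $n/\log n$, $n^{3/2}$ and $n^2/\log n$ do not.

Normalizing sequences need not be regularly varying (Remark 3.4). Nevertheless, by Theorem 4.1,
\bul for every norm, every normalizing sequence of an infinite action satisfies $a(n)\le n^{d-1+o(1)}$.

\smallskip
For $d\ge2$ this bound cannot be improved for cubes or for any other $\ell^p$ balls. We do not obtain the full list of regularly varying normalizing sequences for non-Euclidean norms when $d\ge3$.

The second problem has a positive answer. By Theorem 3.2,
\bul there are infinite $\Z^2$ actions satisfying \eqref{conv} over squares for which every $T_v$ $(v\ne0)$ is conservative and ergodic.

\subsection*{Densities of measures}
The convergence \eqref{conv} is a large scale counterpart of the existence of $\lim_{r\to0}\mu(B(x,r))/h(r)$ for a measure $\mu$ on $\R^d$. For Euclidean balls, Marstrand \cite{Mar} showed that $h(r)=r^s$ is possible only for integer $s$, and Preiss \cite[\S6]{P} characterized the possible regularly varying $h$ (see \cite{M1} for $d=1$). Preiss' characterization is the model for Theorem 5.1. Marstrand's theorem was extended to planar norms in \cite{DM}.

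We use Preiss' method of tangent measures, applied at infinity. Other borrowed arguments are indicated where they occur.

\subsection*{Conventions}
We write $p=C^{\pm1}q$ for $q/C\le p\le Cq$. Measures converge vaguely. Closed sets converge if their distance functions converge locally uniformly. A {\it blow-down} of $\La$ is a limit of sets $\La/r_j$ with $r_j\to\infty$. A {\it geodesic line} is an isometric image of $\R$ in $(\R^d,\|\cdot\|)$; it need not be straight. For regular variation, see \cite{BGT}.

We'll need Hochman's ratio theorem \cite{H}: for a free action, any norm, and $f,g\in L^1(m)$ with $\int g\,dm\ne0$,
$$\Si_n(f)/\Si_n(g)\to\textstyle\int f\,dm\big/\int g\,dm\ \ \text{a.e.}$$
So for a free action it suffices to check \eqref{conv} for one function with non-zero integral.

\section*{\S2 Extravagance of actions with bounded symmetric sums}

In this section $(X,m,T)$ satisfies \eqref{bdd}, and $a(r):=a(\lceil r\rceil)$.

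\subsection*{Uniform sets and limit measures}
After multiplying $m$ and $a$ by reciprocal constants, fix $A$ with $m(A)=1$. There are $\Om\subset A$ with $m(\Om)>0$ and $C>1$ so that $\Si_n(1_A)=C^{\pm1}a(n)$ on $\Om$ for all $n\ge1$. When \eqref{conv} holds we also require, using Egorov's theorem, that $\Si_n(1_A)/a(n)\to1$ uniformly on $\Om$. Call such an $\Om$ {\it uniform}, fix one, and write $\La(x):=\La_\Om(x)$. Note that $\La(T_vx)=\La(x)-v$.

For $1\le r\le R$, the set $\La(x)\cap B(R)$ is covered by $O((R/r)^d)$ balls of radius $r$ centered in $\La(x)$, each containing $O(a(r))$ of its points. Applying \eqref{bdd} to $1_\Om$ at one typical $x$, and enlarging $C$, we obtain for real $1\le r\le R$:
\begin{equation}\tag{$\heartsuit$}\label{dbl}
a(R)\le C(R/r)^da(r)\ \ \ \&\ \ \ \Si_r(1_A)=C^{\pm1}a(r)\ \text{on}\ \Om.
\end{equation}
Set
$$\nu^f_{x,r}:=\frac1{a(r)}\sum_{v\in\Z^d}f(T_vx)\,\delta_{v/r}\ \ \ \&\ \ \ \nu_{x,r}:=\nu_{x,r}^{1_A}.$$
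By \eqref{bdd} and \eqref{dbl}, $\{\nu_{x,r}:r\ge1\}$ is precompact for a.e.\ $x$. Its limit points as $r\to\infty$ are the {\it limit measures} of $x$.

\proclaim{2.1 Proposition}
Let $E\subset\Om$, $m(E)>0$. For a.e.\ $x\in X$, whenever $r_j\to\infty$ and $\nu_{x,r_j}\to\nu$:

\noindent{\rm(i)} $\La_E(x)/r_j\to\Spt\nu$, and in particular $0\in\Spt\nu$;

\noindent{\rm(ii)} if \eqref{conv} holds, then $h(t):=\nu(B(y,t))$ does not depend on $y\in\Spt\nu$, and for $0<t<t'<t''$,
$$h(t)\le\varliminf_{j}\frac{a(t'r_j)}{a(r_j)}\le\varlimsup_j\frac{a(t'r_j)}{a(r_j)}\le h(t'').$$
\finproclaim

In particular, the blow-downs of $\La(x)$ are the supports of the limit measures of $x$.

\demo{Proof} We first show that if $\int f\,dm=0$, then $\nu^f_{x,r}\to0$ a.e. Let $\psi\in C_c(\R^d)$. If $f=g-g\circ T_e$ with $g\in L^1(m)$, then
$$\int\psi\,d\nu^f_{x,r}=\frac1{a(r)}\sum_v\big(\psi(\tfrac vr)-\psi(\tfrac{v-e}r)\big)g(T_vx)\to0$$
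by the uniform continuity of $\psi$, \eqref{bdd} and \eqref{dbl}. By ergodicity and the Hahn--Banach theorem, such $f$ span a dense subspace of $\{f\in L^1:\int f\,dm=0\}$. The claim follows because $\varlimsup_r|\int\psi\,d\nu^f_{x,r}|\le C_\psi\|f\|_1$ a.e.\ for every $f\in L^1$.

Taking $f=1_E-m(E)1_A$ gives $\nu^{1_E}_{x,r_j}\to m(E)\nu$. Hence every $y\in\Spt\nu$ is a limit of points $v_j/r_j$ with $v_j\in\La_E(x)$. Conversely, if such points accumulate at $y$, then \eqref{dbl} gives $\nu(B(y,2t))\ge C^{-2}t^d$ for $0<t<1$, so $y\in\Spt\nu$. This proves (i).

For (ii), let $y\in\Spt\nu$ and take $v_j$ as above. The ball $B(v_j,\lceil t'r_j\rceil)$ contains $(1+o(1))a(t'r_j)$ points of $\La_A(x)$. This gives the displayed inequalities with $\nu(B(y,\cdot))$ in place of $h$. The middle terms do not depend on $y$, so $\nu(B(y,t))\le\nu(B(y',t''))$ for $y,y'\in\Spt\nu$. Let $t''\downarrow t$.\done

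\proclaim{2.2 Theorem}
If $(X,m,T)$ has bounded symmetric sums and $\Om$ is uniform, then for a.e.\ $x$,
$$\mathfrak e(\La_\Om(x))=\begin{cases}0&\text{if }\ m(X)<\infty,\\ \infty&\text{if }\ m(X)=\infty.\end{cases}$$
\finproclaim

The proof rests on a lemma which will be used again in \S5.

\subsection*{Gaps in projections}
Consider the following three dilation invariant classes $\mathcal S$ of sets, each with a dimension $k$:

\smallskip\noindent(a) $k=d$ and $\mathcal S=\{\R^d\}$;

\noindent(b) the norm is Euclidean and $\mathcal S$ consists of the $k$-dimensional subspaces;

\noindent(c) $k=1$ and $\mathcal S$ consists of the geodesic lines through $0$.

\smallskip
For $S\in\mathcal S$ there is a linear map $\pi$ of norm one from $\R^d$ to a $k$-dimensional normed space $V$ which maps $S$ isometrically onto $V$. In (a) and (b) take the identity and the orthogonal projection. In (c), with $S=\g(\R)$, take a limit of norming functionals of the vectors $\g(n)-\g(-n)$.

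\proclaim{2.3 Lemma}
Let $\mathcal S,k$ be as in {\rm(a), (b)} or {\rm(c)}, let $L(n):=a(n)/n^k$, and suppose that for a.e.\ $x$ all blow-downs of $\La(x)$ are in $\mathcal S$. Then a.e.\ $x$ has the following property. If $r_j,R_j$ are integers with
$$r_j\to\infty,\ \ r_j=o(R_j),\ \ L(n)\ge L(R_j)\ \ \forall\ r_j\le n\le R_j\ \ \&\ \ \La(x)/R_j\to S,$$
then
$$\vol\big\{z\in V:\ \|z\|\le R_j,\ \dist\big(z,\pi(\La(x)\cap B(R_j))\big)>r_j\big\}=o(R_j^k).$$
\finproclaim

Case (b) adapts the cylinder argument from the Marstrand--Mattila rectifiability criterion (see \cite[Chapter 16]{M2}).

\demo{Proof} Fix an integer $K\ge1$ and $0<\theta<1$. Let $G$ be the set of $x'\in A$ so that for every $t\ge t_0$ there is $S'\in\mathcal S$ with
\begin{equation}\tag{$\spadesuit$}\label{good}
|\dist(\cdot,\La(x'))-\dist(\cdot,S')|\le\frac t{20K}\ \ \text{on}\ B(t).
\end{equation}
By assumption, $t_0$ can be chosen so that $m(A\setminus G)<1/K$. Let $x$ satisfy \eqref{bdd} for $1_A$ and for the countably many functions $1_{A\setminus G}$ so obtained. Call $v\in\La_A(x)$ {\it good} if $T_vx\in G$, and {\it bad} otherwise.

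Write $r=r_j$, $R=R_j$ and $\La':=\La(x)\cap B(R)$, with $j$ large. Let $W$ be the set of $z\in V$ with $\|z\|\le\theta R$ and $\dist(z,\pi\La')>r$. To each $z\in W$ we attach a point $y\in\La'$ and a radius $\varrho=\varrho(z)$:
\bul in (a) and (b), $\varrho:=\dist(z,\pi\La')=\|z-\pi y\|$;
\bul in (c), $\varrho:=\|y-y'\|$, where $(y,y')$ is a closest pair in $\La'$ with $\pi y<z<\pi y'$.

\smallskip
In all cases $\varrho>r$ and $\|\pi y-z\|\le\varrho$. Since $\La(x)/R\to S$ and $\pi$ maps $S$ isometrically onto $V$, we have $\varrho=o(R)$ and $\|y\|\le\theta R+o(R)$ uniformly in $z\in W$. Thus all the points used below, being within $O(K\varrho)$ of $y$, lie in $B(R)$.

Let $Z(z):=\{v\in\La_A(x)\cap B(R):\ \|\pi v-z\|\le6\varrho\}$. We claim that
\begin{equation}\tag{$\bigstar$}\label{pay}
\#\{v\in Z(z):\ v\ \text{is bad}\}+\tfrac1K\#Z(z)\ge a(\varrho)/C.
\end{equation}

\demo{Proof of \eqref{pay}} If all points of $\La_A(x)\cap B(y,\varrho)$ are bad, this follows from \eqref{dbl}. Suppose that one of them, $v$, is good. We apply \eqref{good} at $x'=T_vx$.

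In (a), take $t=2\varrho$. Then $\dist(z,\La')\le\varrho/10$, which is impossible.

In (c), take $t=5\varrho$. The points $y,y'$ are within $\varrho/4$ of two points of the geodesic line $v+S'$. The arc between these has length at most $3\varrho/2$, so it lies in $B(v,t)$ and each of its points is within $\varrho/4$ of $\La'$. Thus $y$ is joined to $y'$ by a chain in $\La'$ with steps shorter than $\varrho$. One step crosses the level $z$, which contradicts the choice of $(y,y')$.

In (b), take $t=4K\varrho$. Every point of $(v+S')\cap B(v,t)$ is within $\varrho/5$ of $\La'$, so none of them projects to $z$. Since $\|\pi v-z\|\le2\varrho$ and $\dim S'=\dim V$, there is a unit vector $e\in S'$ with $\|\pi e\|<\frac1{2K}$. For $1\le i\le K$ choose $y_i\in\La'$ within $\varrho/5$ of $v+4i\varrho e$. The balls $B(y_i,\varrho)$ are disjoint and project to within $6\varrho$ of $z$. By \eqref{dbl}, $\#Z(z)\ge Ka(\varrho)/C$.\ \ \CheckedBox\ \eqref{pay}

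\smallskip
By Vitali's covering lemma there are $z_i\in W$ so that the balls in $V$ with centers $z_i$ and radii $6\varrho(z_i)$ are disjoint and their fivefold enlargements cover $W$. The sets $Z(z_i)$ are then disjoint. The assumption on $L$ gives $\varrho^k\le a(\varrho)/L(R)$. Hence, with implied constants independent of $K$ and $\theta$,
$$\vol W\ll\sum_i\varrho(z_i)^k\ll\frac{\Si_R(1_{A\setminus G})(x)+\frac1K\Si_R(1_A)(x)}{L(R)}\ll\frac{R^k}K$$
for all large $j$. Let $K\to\infty$ and $\theta\to1$.\done

\demo{Proof of Theorem 2.2} The function $D(\La(x))$ is invariant, so it equals a constant $D$ a.e. Note that $D=0$ iff every blow-down is $\R^d$.

If $m(X)<\infty$, the first step in the proof of Proposition 2.1, with $f=1-m(X)1_A$, shows that the limit measures are multiples of Lebesgue measure. Thus $D=0$.

Suppose that $m(X)=\infty$. Applying \eqref{bdd} to indicators of sets of large measure shows that $L(n)=a(n)/n^d\to0$. Choose $R_j\to\infty$ with $L(n)\ge L(R_j)$ for $n\le R_j$, and let $r_j:=\lceil L(R_j)^{-1/(2d)}\rceil$. Then $r_j\to\infty$ and $r_j=O(\sqrt{R_j})$. The $r_j$-neighborhood of $\La(x)\cap B(R_j)$ has volume $O(r_j^da(R_j))=o(R_j^d)$. If $D=0$, this contradicts Lemma 2.3(a). Thus $D>0$.

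It remains to exclude $0<D<1$. In that case, for $D<D'<1$ and $t_0$ large,
$$E:=\{x\in\Om:\ \dist(z,\La(x))\le D'\|z\|\ \ \forall\ \|z\|\ge t_0\}$$
has positive measure. A typical $x$ has a limit measure $\nu=\lim\nu_{x,r_j}$ whose support $S$ is not $\R^d$. Take $z\notin S$ and a nearest point $y\in S$. By Proposition 2.1 there are $v_j\in\La_E(x)$ with $v_j/r_j\to y$, and then
$$\dist(r_jz,\La(x))\le D'\|r_jz-v_j\|\ \ \text{for large}\ j.$$
In the limit, $\dist(z,S)\le D'\|z-y\|$, which is impossible. Thus $D=1$.\done

\section*{\S3 Actions with a prescribed normalizing sequence}

\proclaim{3.1 Theorem}
Let $1\le k\le d-1$ be an integer and let $L>0$ be slowly varying and non-decreasing. Suppose that $k=1$, or that the norm is an $\ell^p$ norm $(1\le p\le\infty)$. Then $n^kL(n)$ is normalizing for a free, infinite $\Z^d$ action.
\finproclaim

\proclaim{3.2 Theorem}
If $d=2$ and $L(n)\to\infty$, the action in Theorem 3.1 can be chosen so that $T_v$ is conservative and ergodic for every $v\ne0$.
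\finproclaim

The return time sets will follow a curve of von Koch type.

\proclaim{3.3 Main Lemma}
Let $\|\cdot\|$ be a norm on $\R^2$ and let $\lambda>0$ be slowly varying and non-increasing. There is a bounded sequence $(u_i:i\ge0)$ in $\R^2$ so that
$$\|u_j+\dots+u_{j+n-1}\|\sim n\lambda(n)\ \ \text{as}\ n\to\infty,\ \text{uniformly in}\ j\ge0.$$
\finproclaim

\demo{Proof} Let $\lambda_q:=\lambda(4^q)$ and $\kappa_q:=\lambda_q/\lambda_{q-1}$, so that $\kappa_q\to1$. Making $\lambda$ constant on an initial segment, we may assume that $\frac12\le\kappa_q\le1$ for all $q\ge1$.

Every $w$ in the unit ball is the midpoint of two unit vectors. Indeed, for $w\ne0$ the function $u\mapsto\|2w-u\|$ on the unit circle is at most $1$ at $w/\|w\|$ and exceeds $1$ at $-w/\|w\|$.

An interval of {\it level} $q$ is a set $[i4^q,(i+1)4^q)\cap\Z$ with $i\ge0$. We attach a unit vector $e_I$ to each such interval. All the intervals $[0,4^q)$ receive the same vector. If $I$ has level $q\ge1$ and $e_I=e$, its four subintervals of level $q-1$ receive, in order, unit vectors
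$$e,\ e',\ e'',\ e\ \ \ \text{where}\ \ \tfrac12(e'+e'')=(2\kappa_q-1)e.$$
Set $u_i:=\lambda_0e_{\{i\}}$. The four vectors add up to $4\kappa_qe$, so by induction
\begin{equation}\tag{$\blacktriangle$}\label{blk}
\sum_{i\in I}u_i=4^q\lambda_qe_I\ \ \text{for $I$ of level $q$}.
\end{equation}

Let $W$ be a set of $n$ consecutive indices, where $4^{q-1}<n\le4^q$. It is contained in the union of two adjacent intervals $I,I'$ of level $q$. Let $I^*$, of level $q'>q$, be the smallest interval containing both, and let $\psi$ be a functional of norm one with $\psi(e_{I^*})=1$. First and last subintervals inherit their vectors, so $e_I$ and $e_{I'}$ are the vectors of two of the four subintervals of $I^*$. Hence
$$\psi(e_I),\ \psi(e_{I'})\ \ge\ 1-4(1-\kappa_{q'})=1-o(1)$$
as $n\to\infty$, uniformly in $W$.

Fix an integer $t\ge1$ and let $p:=q-t$. Summing over the intervals $J\subset I\cup I'$ of level $p$ and using \eqref{blk},
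$$\sum_J4^p(1-\psi(e_J))=4^q\Big(2-\frac{\lambda_q}{\lambda_p}\big(\psi(e_I)+\psi(e_{I'})\big)\Big)=o(n).$$
All the terms on the left are non-negative. So if $W'$ is the union of the intervals of level $p$ contained in $W$, then
$$\lambda_p(\#W'-o(n))\le\psi\Big(\sum_{i\in W'}u_i\Big)\le\Big\|\sum_{i\in W'}u_i\Big\|\le\lambda_p\#W'.$$
The set $W\setminus W'$ is a disjoint union of at most six intervals of each level below $p$. It has at most $2\cdot4^p$ elements, and the sum of the $u_i$ over it has norm at most $6\sum_{i<p}4^i\lambda_i\le6\cdot4^p\lambda_p$. Since $4^p\le4^{1-t}n$ and $\lambda_p\sim\lambda(n)$, the lemma follows on letting $t\to\infty$.\done

\demo{Proof of Theorem 3.1} Give $\R^2$ the restriction of the norm to the first two coordinates. Extend $L$ to a positive, continuous, non-decreasing function on $[0,\infty)$, and let $b$ be the inverse of $r\mapsto rL(r)$. Then $\lambda(n):=b(n)/n=1/L(b(n))$ is slowly varying and non-increasing.

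Take $(u_i)$ from the Main Lemma and round its partial sums to $\Z^2$. The increments of the rounded sums take finitely many values, and the norm of any sum of $n$ consecutive increments is within $\e_nb(n)$ of $b(n)$, where $\e_n\to0$. The two-sided sequences with these values and this property form a non-empty subshift. Give it an ergodic invariant probability.

Let $(Y,P,\sigma)$ be the product of this system with the Bernoulli shift on the five equally likely symbols $0,(\pm1,0),(0,\pm1)$. It is ergodic and aperiodic. For $\omega=(y,\xi)\in Y$ set $\phi(\omega):=y_0+\xi_0$, and let $\phi_i$ $(i\in\Z)$ be the cocycle generated by $\phi$. The contribution of $\xi$ to $\phi_i$ is a.s.\ $O(|i|^{2/3})$, so $\|\phi_i\|\sim b(|i|)$ a.s.\ as $|i|\to\infty$. Thus a.s., for every $w\in\Z^2$,
\begin{equation}\tag{$\blacksquare$}\label{cnt}
\#\{i\in\Z:\ \|w+\phi_i\|\le r\}\sim2rL(r)\ \ \text{as}\ r\to\infty.
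\end{equation}

The map $\sigma_\phi(\omega,w):=(\sigma\omega,w+\phi(\omega))$ preserves $P\times\#$ on $Y\times\Z^2$. It has a measurable fundamental domain: on each orbit, take the first point at which $\|w\|$ is minimal. Let $(X,m)$ be the space of orbits, with the measure of this domain. The translations $(\omega,w)\mapsto(\omega,w+v)$ commute with $\sigma_\phi$ and so define a measure preserving $\Z^2$ action $T$ on $X$. It is ergodic because $\sigma$ is ergodic, and free because $\sigma$ is aperiodic.

The function $f(\omega,w):=\#\{i:\ w+\phi_i(\omega)=0\}$ is well defined on $X$ and $\int f\,dm=1$. By \eqref{cnt}, $\Si_n(f)\sim2nL(n)$ a.e.

Now let $\Z^d=\Z^2\times\Z^{k-1}\times\Z^{d-k-1}$ act as the product of $T$, a free, ergodic, probability preserving $\Z^{k-1}$ action, and the translation action of $\Z^{d-k-1}$ on itself. This action is free and ergodic. For $F:=f\otimes1\otimes1_{\{0\}}$, at a point with last coordinate $w'$,
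$$\Si_n(F)=\#\{(i,u)\in\Z\times\Z^{k-1}:\ \|(w+\phi_i,u,w')\|\le n\}.$$
If $k=1$, this is asymptotic to $2nL(n)$. For an $\ell^p$ norm,
$$\|(w+\phi_i,u,w')\|_p=\big\|(\|w+\phi_i\|_p,u)\big\|_p+O(1),$$
and by \eqref{cnt} the measures $\frac1{nL(n)}\sum_i\delta_{\|w+\phi_i\|_p/n}$ converge to twice Lebesgue measure on $[0,\infty)$. Hence $\Si_n(F)\sim cn^kL(n)$, where $c$ is the volume of the unit ball of $\ell^p$ in $\R^k$.

After multiplying the measure by a constant, the ratio theorem gives \eqref{conv} with $a(n)=n^kL(n)$. The measure is infinite because $a(n)=o(n^d)$.\done

\demo{Proof of Theorem 3.2} We use the $\Z^2$ action $T$ above. Fix $v\ne0$ and let $\Gamma:=\Z^2/\Z v$. A bounded, $T_v$-invariant function on $X$ lifts to a $\sigma_\phi$-invariant function $F$ on $Y\times\Gamma$. We show that $F$ is constant.

Since $L\to\infty$, we have $\phi_n/n\to0$ and $\int\phi\,dP=0$. By \cite{At}, an integrable $\Z$-valued cocycle with mean zero over an ergodic, probability preserving transformation is recurrent. As $\Gamma$ is the product of $\Z$ with a finite group, $\sigma_\phi$ is conservative on $Y\times\Gamma$. Its first return map to $Y\times\{g\}$ is an invertible, probability preserving transformation $\tau$ of $Y$ which preserves $F(\cdot,g)$.

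Let $\mathcal F^+$ be the $\sigma$-algebra generated by $y$ and $(\xi_i:i\ge0)$. The $\sigma$-algebras $\tau^n\mathcal F^+$ increase to the full $\sigma$-algebra. By invariance, the $L^2$ distance from $F(\cdot,g)$ to its conditional expectation on $\tau^n\mathcal F^+$ does not depend on $n$. It is therefore zero, and $F(\cdot,g)$ is $\mathcal F^+$-measurable. The same argument for $\tau^{-1}$ shows that $F(\cdot,g)$ is a function of $y$ and $(\xi_i:i<0)$. By independence, $F=F(y,g)$.

Invariance now reads $F(y,g)=F(\sigma y,g+y_0+\xi_0)$ for all five values of $\xi_0$. So $F$ does not depend on $g$, and it is constant by the ergodicity of the subshift.

Thus $T_v$ is ergodic. It is conservative because it is also invertible and $m$ is non-atomic.\done

\demo{3.4 Remark} Regular variation is not automatic. Let $\ell(\omega)$ be the position of the first zero of $\omega\in\{0,1\}^{\mathbb N}$, and take the Kakutani skyscraper of height $\ell!-\sum_{1\le j<\ell}j!$ over the dyadic odometer. The return times of a typical $\omega$ to the base are the numbers $\sum_j(\omega_j'-\omega_j)j!$, where $\omega'$ differs from $\omega$ in finitely many places. Exactly $2^{j-1}$ of them have their last difference at $j$, and these have modulus $(1+o(1))j!$.

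Let $\Z^2$ act as the product of this transformation with an aperiodic, ergodic, probability preserving one. Counting the points on vertical chords of a Euclidean disc, and using the ratio theorem, gives \eqref{conv} with
$$a(n)=2n+\sum_{j\ge1}2^j\sqrt{(n^2-j!^2)_+}.$$
Here $a(j!)/a(j!/2)\to2$, whereas $a(2\cdot j!)/a(j!)\to2+\sqrt3$.

\section*{\S4 Growth of normalizing sequences}

In this section the norm is arbitrary.

\proclaim{4.1 Theorem}
If $a(n)$ is normalizing for an infinite $\Z^d$ action, then $a(n)=O(n^s)$ for every $s>d-1$.
\finproclaim

Any sequence of the form $n^{o(1)}$ is dominated by a slowly varying, non-decreasing one: take a concave majorant in logarithmic coordinates. So by Theorem 3.1, the bound is optimal for $\ell^p$ norms when $d\ge2$.

\subsection*{Uniformly distributed measures}
A non-zero Radon measure $\nu$ on $\R^d$ is {\it uniformly distributed with gauge} $h$ if $\nu(B(y,t))=h(t)$ for all $y\in\Spt\nu$ and $t>0$. It is $s$-{\it uniform} if $h(t)=t^s$. We'll need:

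\proclaim{4.2 Lemma}
If $\nu$ is uniformly distributed and $h(t)=O(t^s)$ as $t\to0$ for some $s>d-1$, then $\Spt\nu=\R^d$.
\finproclaim

For the Euclidean norm this follows from \cite{KP}, where $\Spt\nu$ is shown to be an analytic variety. The proof below uses the antisymmetry of an odd kernel, a device familiar from singular integrals (see e.g.\ \cite{MP}).

\demo{Proof} A {\it kernel} on $\R^n$ is a function $\Psi=e^{-N}$, where $N$ is even, convex, Lipschitz and tends to $\infty$ at $\infty$. Both $\Psi$ and $\nabla\Psi$ decay exponentially. A non-zero Radon measure $\mu$ on $\R^n$ is $\Psi$-{\it uniform} if for each $t>0$
$$f(x,t):=\int\Psi\big(\tfrac{x-y}t\big)\,d\mu(y)$$
takes the same finite value $g(t)$ at all $x\in\Spt\mu$. Covering by balls centered in $\Spt\mu$ then shows that
\begin{equation}\tag{$\blacklozenge$}\label{gr}
\text{every ball of radius $Rt$ has measure $O(R^ng(t))$}\ \ \ (R\ge1).
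\end{equation}
This bound justifies the passages to the limit below. A {\it blow-up} of $\mu$ is a non-zero limit of measures $c_i\mu(x_i+t_i\,\cdot)$ with $t_i\to0$. A blow-up of a blow-up is a blow-up.

We claim that {\it if $\mu$ is $\Psi$-uniform on $\R^n$ and $g(t)=O(t^s)$ as $t\to0$ with $s>n-1$, then Lebesgue measure is a blow-up of $\mu$.}

By \eqref{gr}, $\mu$ vanishes on sets of Hausdorff dimension at most $n-1$. The set where a convex function is not differentiable has dimension at most $n-1$ (\cite{AK}), and off this set the gradient is continuous. So $f$ is $C^1$ and may be differentiated under the integral. Moreover $\nabla_xf=0$ on $\Spt\mu$, since otherwise a set of positive measure would lie in a $C^1$ hypersurface. Write $z=(x-y)/t$. As $\nabla\Psi$ is odd, it follows that for $\psi\in C_c^\infty(\R^n)$,
$$\iint\nabla\Psi(z)\,(\psi(x)-\psi(y))\,d\mu(y)\,d\mu(x)=0.$$
Now $\psi(x)-\psi(y)=t\,z\cdot\nabla\psi(x)+O(t^2|z|^2)$, and the error vanishes unless $x$ or $y$ is in the support of $\psi$. Dividing by $tg(t)$,
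$$\int Q_t\nabla\psi\,d\mu=O(t)\ \ \text{where}\ \ Q_t(x):=-\frac1{g(t)}\int\nabla\Psi(z)\,z^{\top}d\mu(y).$$
The matrices $Q_t(x)$ are uniformly bounded, and $\tr Q_t=tg'(t)/g(t)$ on $\Spt\mu$. Since $g(t)=O(t^s)$ and $s>0$, this trace is at least $s/2$ along a sequence $t\to0$. A weak$^*$ limit $Q\in L^\infty(\mu)$ along this sequence satisfies
$$\tr Q\ge s/2\ \ \text{a.e.}\ \ \ \&\ \ \ \int Q\nabla\psi\,d\mu=0\ \ \forall\ \psi\in C_c^\infty(\R^n).$$

Let $x_0\in\Spt\mu$ be a Lebesgue point of $Q$ with $Q(x_0)\ne0$. Fix $n-1<s'<s$, and let $t_i$ maximize $g(t)/t^{s'}$ on $(0,1/i]$. By \eqref{gr}, a subsequence of $\mu(x_0+t_i\,\cdot)/g(t_i)$ converges to a $\Psi$-uniform measure $\mu_1$, for which
$$g_1(t)=\lim_i g(tt_i)/g(t_i)\le t^{s'}\ \ \ (t\le1).$$
Also $\int Q(x_0)\nabla\psi\,d\mu_1=0$ for all $\psi$, so $\mu_1$ is invariant under translations along a non-zero row of $Q(x_0)$.

If $n=1$, this proves the claim. If $n\ge2$, then in suitable coordinates $\mu_1$ is the product of Lebesgue measure on $\R$ with a measure $\mu_2$ on $\R^{n-1}$. The marginal $\Psi_2(w):=\int\Psi(\tau,w)\,d\tau$ is again a kernel, since marginals of log-concave functions are log-concave (\cite{Pre}). The measure $\mu_2$ is $\Psi_2$-uniform with $g_2(t)=g_1(t)/t\le t^{s'-1}$ for $t\le1$, and $s'-1>n-2$. The claim follows by induction on $n$.

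\smallskip
The given $\nu$ is $\Psi$-uniform for $\Psi=e^{-\|\cdot\|}$, with $g(t)=\int_0^\infty e^{-u}h(tu)\,du$. By covering, $h(tu)\ll(1+u)^dh(t)$, so $g(t)=O(t^s)$. By the claim, there are $c_i>0$ and $t_i\to0$ with $c_ih(tt_i)\to\vol B(t)$ for all $t>0$.

If $\Spt\nu\ne\R^d$, take $y\in\Spt\nu$ on the boundary of an open Euclidean ball which misses $\Spt\nu$. A subsequential limit $\nu'$ of $c_i\nu(y+t_i\,\cdot)$ is carried by a half-space with $0$ on its boundary, and $\nu'(B(z,t))=\vol B(t)$ for $z\in\Spt\nu'\ni0$. By differentiation, $\nu'$ is dominated by Lebesgue measure. Thus $\nu'(B(t))\le\frac12\vol B(t)$, a contradiction.\done

\demo{Proof of Theorem 4.1} Suppose that $a(n)/n^s$ is unbounded for some $s>d-1$. Choose $n_j\to\infty$ with $a(n)/n^s\le a(n_j)/n_j^s$ for $n\le n_j$, and fix a typical $x$. By Proposition 2.1, every limit measure along $(n_j)$ is uniformly distributed with $h(t)\le t^s$ for $t<1$. By Lemma 4.2, $\La(x)/n_j\to\R^d$.

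Consider the continuous function
$$H(r):=\frac1r\max_{\|z\|\le r}\dist(z,\La(x)).$$
We have just seen that $H\to0$ uniformly on $[n_j,Kn_j]$ for each $K$. On the other hand, the extravagance is infinite by Theorem 2.2, so $\varlimsup_{r\to\infty}H(r)=1$.

Fix $0<\delta<\frac15$ so small that $s':=d\log(5\delta)/\log(\delta/2)>d-1$. For large $j$, let $R_j$ be the least $r\ge n_j$ with $H(r)=\delta$. Then $R_j/n_j\to\infty$. Let $\nu$ be a limit measure along $(R_j)$, with gauge $h$ and support $S$. We have
$$\max_{\|z\|\le t}\dist(z,S)\le\delta t\ \ \text{for}\ 0<t\le1,\ \text{with equality at}\ t=1.$$
By volume comparison, $B(t)$ contains at least $(5\delta)^{-d}$ points whose mutual distances exceed $5\delta t$. Move each of them by at most $\delta t$ to a point of $S$. The balls of radius $\delta t$ around the new points are disjoint and lie in $B(2t)$, whence
$$h(\delta t)\le(5\delta)^dh(2t)\ \ \ (0<t\le1).$$
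Iterating, $h(t)=O(t^{s'})$ as $t\to0$. By Lemma 4.2, $S=\R^d$, contradicting the equality at $t=1$.\done

\section*{\S5 Regularly varying normalizing sequences}

\proclaim{5.1 Theorem}
Suppose that the norm is Euclidean, or that $d=2$. A regularly varying sequence $a(n)\to\infty$ is normalizing for some infinite $\Z^d$ action if and only if
$$a(n)\sim n^kL(n)$$
with $k\in\{1,\dots,d-1\}$ and $L$ slowly varying and non-decreasing.
\finproclaim

If $a$ is normalizing and regularly varying with index $s$, then by Proposition 2.1 all limit measures are $s$-uniform. The next two lemmas identify their supports, so that Lemma 2.3 applies.

\proclaim{5.2 Lemma}
For any norm on $\R^d$, the support of a $1$-uniform measure is a geodesic line.
\finproclaim

The $1$-uniform metric measure spaces are classified by Bate in \cite{B}, and the lemma should be regarded as a case of that classification. We include a direct proof.

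\demo{Proof} Normalize so that $\nu(B(y,t))=2t$ for $y\in S:=\Spt\nu$. Points, and spheres centered in $S$, are null. Non-empty, relatively open subsets of $S$ are not. Hence, for $y\in S$ and closed $F$,
\begin{equation}\tag{$\dagger$}\label{full}
\nu(F\cap B(y,t))=2t\ \ \Longrightarrow\ \ S\cap U(y,t)\subset F.
\end{equation}

\demo{Proof that $S$ has no non-empty, compact, relatively open subset}
Suppose that $E$ is one, and let $\Delta:=\dist(E,S\setminus E)>0$. For $z\in S$, let $P(z)$ be the closure of $S\cap U(z,\Delta)$. It has measure $2\Delta$ and lies in whichever of $E$, $S\setminus E$ contains $z$.

Call $z\in E$ and $z'\in S\setminus E$ {\it partners} if $\|z-z'\|=\Delta$. For partners and $0\le t\le\Delta$, the subset $P(z)\cup(P(z')\cap B(z',t))$ of $B(z,\Delta+t)$ has measure $2(\Delta+t)$. By \eqref{full},
\begin{equation}\tag{$\ddagger$}\label{pair}
\begin{gathered}
S\cap U(z,2\Delta)\subset P(z)\cup P(z'),\\
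\|w-z\|=\Delta+\|w-z'\|\ \ \forall\ w\in P(z'),
\end{gathered}
\end{equation}
and the same holds with $z,z'$ interchanged.

Fix partners $x,x'$ and let $P:=P(x)$, $P':=P(x')$. If $z\in S\cap U(x,\Delta)$, then $P(z)\subset P$ by \eqref{pair}, and $P(z)=P$ because the measures agree. Thus $P$ has diameter at most $\Delta$, and \eqref{full} gives $P(z)=P$ for all $z\in P$. The same applies to $P'$.

For $z\in S\cap U(x,\Delta)$ and small $\e>0$, the ball $B(z,\Delta+\e)$ lies in $U(x,2\Delta)$ and has measure greater than $2\Delta$, so it meets $P'$. By compactness, every $z\in P$ has a partner $z'\in P'$. By \eqref{pair},
$$\|y-z'\|=\Delta+\|y-z\|=\Delta+\|y'-z'\|\ \ \ (y,z\in P).$$
So $E_1:=P\cup P'$ contains an isometric copy of $P\times\{0,\Delta\}$ with the sum metric. Also, $E_1$ has diameter at most $2\Delta$ and measure $4\Delta$. By \eqref{full}, its distance from $S\setminus E_1$ is at least $2\Delta$, and equality holds because larger balls have larger measure.

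We can therefore repeat the argument with $E_1$ and $2\Delta$, the new $P$ being $E_1$ itself. Continuing, for every $n$ the set $S$ contains an isometric copy $Q$ of $\prod_{i=0}^{n-1}\{0,2^i\Delta\}$ with the sum metric.

Let $q,\bar q$ be opposite vertices of $Q$ and let $\psi$ be a norming functional of $\bar q-q$. Every $c\in Q$ satisfies $\|c-q\|+\|\bar q-c\|=\|\bar q-q\|$, so $\|c-q\|=\psi(c-q)$. Thus all the functions $\|\cdot-q\|$ on $Q$ are restrictions of affine functions on $\R^d$. Their differences over adjacent vertices include the $n$ linearly independent functions $2c_i-2^i\Delta$, where $c_i$ are the coordinates in the product. This is impossible for $n>d+1$.\done

\demo{Proof that $S$ is a geodesic line}
Let $\Gamma\subset S$ be compact, let $\Gamma_t$ be its closed $t$-neighborhood, and let $\psi$ be a functional of norm one. For $u\in\psi(\Gamma)$ we have $\nu(\Gamma_t\cap[|\psi-u|\le t])\ge2t$. Integrating in $u$ and letting $t\to0$ gives $\nu(\Gamma)\ge\vol\psi(\Gamma)$. In particular, the measure of an arc is at least its diameter.

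Thus any arc in $S$ can be parametrized by its measure, and this parametrization $\g:[0,l]\to S$ is $1$-Lipschitz. By \eqref{full},
\begin{equation}\tag{$\natural$}\label{arc}
S\cap U(\g(u),t)\subset\g([u-t,u+t])\ \ \text{whenever}\ [u-t,u+t]\subset[0,l].
\end{equation}
Hence $\|\g(u)-\g(0)\|=u$ for $u\le l/2$, and $\g$ is an isometry on $[0,l/2]$.

By the first part, the set of points reachable from a given $x\in S$ by $\e$-chains in $S$ is unbounded. A chain with fewest steps from $x$ to the complement of $B(x,R)$ has $O(R/\e)$ points, because the balls of radius $\e/2$ around its even-numbered points are disjoint. Letting $\e\to0$, the Arzel\`a--Ascoli theorem gives a path, and hence an arc, in $S$ from $x$ to distance $R$. Letting $R\to\infty$, we obtain a geodesic ray in $S$ issuing from $x$.

Extend such a ray backwards to a maximal geodesic $\g$ in $S$. If $\g$ is a line, then $S=\g(\R)$ by \eqref{arc}. Otherwise it has an endpoint $\g(0)$. By \eqref{arc}, the open set $O:=\bigcup_{t>0}U(\g(t),t)$ meets $S$ exactly in $\g((0,\infty))$.

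The ray $\g$ carries only half the measure of each $B(\g(0),t)$. So there are points $w_i\to\g(0)$ of $S$ off $\g$, and geodesic rays $\g_i$ in $S$ issuing from them. If some $\g_i$ meets $\g$, it does so first at $\g(0)$. If none does, a limit of the $\g_i$ is a ray from $\g(0)$ avoiding $O$. Either way, $\g$ extends to a longer injective ray. Parametrized by measure, this ray is geodesic, contradicting maximality.\done

\subsection*{Euclidean uniform measures}
Let the norm be Euclidean. For $s$-uniform $\nu$, write $\nu_{y,t}:=t^{-s}\nu(y+t\,\cdot)$. For an integer $k$, set
$$F(\nu):=\min_V\int\big(1\wedge(2-\|z\|)_+\big)\dist(z,V)^2\,d\nu(z),$$
the minimum being over $k$-dimensional subspaces. The function $F$ is vaguely continuous. We'll need the following results of Marstrand \cite{Mar} and Preiss \cite{P} (see also \cite[Chapters 3 \& 6]{DL}).

\Par1 If $\nu$ is $s$-uniform, then $s$ is an integer $k$, and
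$$\inf\{F(\nu_{y,t}):\ y\in\Spt\nu,\ t>0\}=0.$$
\Par2 There is $\e_0=\e_0(k,d)>0$ so that if $\nu$ is $k$-uniform, $0\in\Spt\nu$ and $F(\nu_{0,t})\le\e_0$ for all $t>1$, then $\Spt\nu$ is a $k$-dimensional subspace.

\proclaim{5.3 Lemma}
Suppose that the norm is Euclidean and that $a$ is normalizing and regularly varying with integer index $1\le k\le d-1$. For a.e.\ $x$, all blow-downs of $\La(x)$ are $k$-dimensional subspaces.
\finproclaim

\demo{Proof} We run Preiss' connectedness argument at infinity. Write $F_n(x):=F(\nu_{x,n})$. The function $\varliminf_nF_n$ is invariant, so it equals a constant $c$ a.e.

Suppose that $c>0$. For large $n_0$, the set $E:=\{x\in\Om:\ F_n(x)\ge c/2\ \ \forall\ n\ge n_0\}$ has positive measure. Let $\nu=\lim\nu_{x,r_j}$ be a limit measure of a typical $x$, and let $y\in\Spt\nu$, $t>0$. By Proposition 2.1 there are $v_j\in\La_E(x)$ with $v_j/r_j\to y$, and then
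$$F(\nu_{y,t})=\lim_jF_{\lceil tr_j\rceil}(T_{v_j}x)\ge c/2.$$
This contradicts \P1. Thus $c=0$.

Fix a typical $x$ and suppose that $F_n(x)\ge\e_0$ infinitely often. Take integers $R_j\to\infty$ with $\nu_{x,R_j}\to\nu$ and $F(\nu)=0$. Let $r_j$ be the largest integer below $R_j$ with $F_{r_j}(x)\ge\e_0$. Then $r_j\to\infty$. Also $r_j/R_j\to0$, because $F(\nu_{0,t})=0$ for $t\le1$. A limit measure $\nu'$ along $(r_j)$ therefore has $F(\nu')\ge\e_0$ and $F(\nu'_{0,t})\le\e_0$ for all $t>1$, contradicting \P2.

So $F_n(x)<\e_0$ for all large $n$, and \P2 applies to every limit measure of $x$.\done

\demo{Proof of Theorem 5.1} Sufficiency is Theorem 3.1. For necessity, let $a$ be normalizing for an infinite action and regularly varying with index $s$. By Theorem 4.1, $s\le d-1$.

Fix a typical $x$. The set $\La(x)$ is infinite. Rescaling by the norms of its elements gives an $s$-uniform limit measure whose support contains $0$ and a unit vector $y$. For small $t$, $B(y,t)\subset B(1+t)\setminus B(1-2t)$, so
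$$t^s\le(1+t)^s-(1-2t)^s=O(t)$$
and $s\ge1$.

If $d=2$, then $s=1$, and by Lemma 5.2 case (c) of Lemma 2.3 applies. If the norm is Euclidean, then $s$ is an integer by \P1, and by Lemma 5.3 case (b) applies. In both cases write $k:=s$ and $L(n):=a(n)/n^k$.

It remains to show that $L(n)\sim\inf_{R\ge n}L(R)$, since the right hand side is non-decreasing. If this fails, there are $\e>0$ and integers $R_j>r_j\to\infty$ with
$$L(R_j)<(1-\e)L(r_j).$$
Take each $R_j$ minimal, so that $L(n)\ge L(R_j)$ for $r_j\le n\le R_j$. By slow variation, $r_j=o(R_j)$. Pass to a subsequence along which $\La(x)/R_j$ converges, and write $r=r_j$, $R=R_j$.

Let $\beta$ be the volume of the unit ball of $V$. By Lemma 2.3, the set of $z\in V$ within distance $r$ of $\pi y$ for some $y\in\La(x)\cap B(R)$ has volume at least $(1-o(1))\beta R^k$. Fix an integer $K\ge1$. For each such $z$, the set
$$\{v\in\La_A(x)\cap B(R+Kr):\ \|\pi v-z\|\le(K+1)r\}$$
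contains $\La_A(x)\cap B(y,Kr)$. Since $\Om$ is uniform, it has at least $(1-o(1))a(Kr)$ elements, uniformly in $z$. Integrating in $z$,
$$\beta\,((K+1)r)^k\,\Si_{R+Kr}(1_A)(x)\ \ge\ (1-o(1))\,\beta R^k\,(Kr)^kL(r).$$
Now $\Si_{R+Kr}(1_A)(x)\sim R^kL(R)$, whence
$$\varliminf_{j\to\infty}\frac{L(R_j)}{L(r_j)}\ge\Big(\frac K{K+1}\Big)^k.$$
For large $K$ this exceeds $1-\e$, a contradiction.\done

\end{document}
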